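\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\R}{\operatorname{Re}}
\newcommand{\I}{\operatorname{Im}}
\newcommand{\cR}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Blow-up for 3D NLS on the half-line]
{Short proofs of blow-up and critical norm concentration for the 3D cubic
nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Holmer and Roudenko proved two theorems on the 3d focusing cubic nonlinear
Schr\"odinger (NLS) equation: a dichotomy between global existence and
finite-time blow-up below the ground state, and the concentration of the $L^3$
norm of radial blow-up solutions. We give short proofs of both by viewing a
radial solution as a function on the half-line. For the dichotomy, one explicit
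multiplier gives a virial inequality with a single error term, which is linear
in the kinetic energy. For the concentration, two pointwise bounds replace the
frequency decomposition and the packing argument, and the amount of norm that
concentrates is shown to be at least an absolute constant.
\end{abstract}

\maketitle

\section{Introduction}
\label{S:intro}

This note concerns the focusing cubic NLS equation
\begin{equation}
\label{E:NLS}
i\partial_t u+\Delta u+|u|^2u=0,\qquad (x,t)\in\cR^3\times\cR,
\end{equation}
with nonzero data $u(0)=u_0\in H^1$. We write
$$
M[f]=\int|f|^2,\quad G[f]=\int|\nabla f|^2,\quad L[f]=\int|f|^4,\quad
E[f]=\tfrac12G[f]-\tfrac14L[f],
$$
and drop the argument when it is clear. The following parts of the local theory
will be used (see Cazenave \cite[Chapters 4--6]{Caz}). There is a unique
solution $u\in C(I;H^1)$ on a maximal interval $I$. It conserves $M$ and $E$,
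it is radial if $u_0$ is, and $G\to\infty$ at any finite endpoint of $I$. On
compact subintervals of $I$ it depends continuously in $H^1$ on $u_0$. If
$u_0\in H^2$, then $u\in C(I;H^2)\cap C^1(I;L^2)$. If $xu_0\in L^2$, then the
variance is finite on $I$ and obeys the virial identity of Glassey \cite{G77},
\begin{equation}
\label{E:virial}
\partial_t^2\int|x|^2|u|^2\,dx=4(6E-G).
\end{equation}
The symmetry $u\mapsto\lambda u(\lambda x,\lambda^2t)$ divides $M$ by
$\lambda$ and leaves $ME$, $MG$ and $|I|/M^2$ unchanged.

Let $Q$ be the ground state of $\Delta Q-Q+Q^3=0$.\footnote{The soliton $u_Q$
of \cite{HR07} is a rescaling of $e^{it}Q$, so the thresholds below agree with
the ones stated there.} By Weinstein \cite{W83}, $Q$ maximizes
$L/(M^{1/2}G^{3/2})$ over $H^1\setminus\{0\}$, and the Pohozaev identities give
$6E[Q]=G[Q]$. The first theorem of Holmer-Roudenko \cite[Theorem 1.1]{HR07}
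reads as follows.

\begin{theorem}
\label{T:dichotomy}
Let $u$ be the $H^1$ solution of \eqref{E:NLS} with data $u_0$, not
necessarily radial, and assume $M[u_0]E[u_0]<M[Q]E[Q]$.

{\rm 1.} If $\|u_0\|_{L^2}\|\nabla u_0\|_{L^2}<\|Q\|_{L^2}\|\nabla Q\|_{L^2}$,
then $u(t)$ satisfies the same inequality for all $t\in I$, and $I=\cR$.

{\rm 2.} If $\|u_0\|_{L^2}\|\nabla u_0\|_{L^2}>\|Q\|_{L^2}\|\nabla Q\|_{L^2}$,
then $u(t)$ satisfies the same inequality for all $t\in I$. If also
$xu_0\in L^2$ or $u_0$ is radial, then $I$ is bounded, that is, $u$ blows up in
finite time in both directions.
\end{theorem}

Part 1 and the finite variance case go back to
Kuznetsov-Rasmussen-Rypdal-Turitsyn \cite{KRRT}. They take a few lines, which
we reproduce. The work lies in the radial case. Its usual proof
\cite{HR07,HR08,KMVZ} follows Ogawa-Tsutsumi \cite{OT91}. One truncates the
variance with a cutoff function, estimates a bi-Laplacian error and an exterior
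nonlinear error, splits the latter by Young's inequality with a small
parameter, and then takes the cutoff radius large. Yang \cite{Y26} has recently
proved the stronger statement that neither symmetry nor finite variance is
needed (see Liu-Yang \cite{LY26} for other powers and dimensions). That proof
is considerably longer: its multiplier depends on the solution and is built by
convex projection, a maximal function estimate and logarithmic averaging.

We pass instead to the half-line and use the multiplier $R(1-e^{-r/R})$. The
linear errors then have the good sign and are simply discarded. The nonlinear
error is at most $3MG/(8\pi R)$, by one application of the Cauchy-Schwarz
inequality. No cutoff, splitting of space or Young's inequality is needed, and
$R$ is explicit.

The second theorem of \cite{HR07} describes radial solutions near the blow-up
time. Let $S$ be the constant in the Sobolev inequality
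$\|f\|_{L^6}\le S\|\nabla f\|_{L^2}$.

\begin{theorem}
\label{T:conc}
Let $u$ be a radial $H^1$ solution of \eqref{E:NLS} that blows up at time
$T<\infty$. Then at least one of the following holds. Either, for every
sufficiently large constant $c_1$ (depending on $u$) and all $t$ near $T$,
\begin{equation}
\label{E:tight}
\int_{|x|\le c_1^2\|\nabla u(t)\|_{L^2}^{-2}}|u(x,t)|^3\,dx\ge S^{-3},
\end{equation}
or, along some sequence $t_n\to T$,
\begin{equation}
\label{E:wide}
\int_{|x|\le\|u_0\|_{L^2}^{3/2}\|\nabla u(t_n)\|_{L^2}^{-1/2}}
|u(x,t_n)|^3\,dx\to\infty.
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.2]{HR07}, where the right side of
\eqref{E:tight} is $c_1^{-1}$ and the radius in \eqref{E:wide} carries an
unspecified absolute factor. The proof there adapts an argument of
Hmidi-Keraani \cite{HK05}. It localizes $u$ in space and then in frequency,
finds a point where the low frequency part is large, and confines that point
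by packing balls around a sphere. The extensions by Campos-Cardoso \cite{CC}
and Cardoso-Farah \cite{CF} retain the frequency decomposition, and the
nonradial result of Guo \cite{Guo} uses profile decompositions. Our proof
divides the integral of $|u|^4$ among three regions and bounds each part in one
line.

Several ingredients are borrowed. The substitution $v=ru$ is classical, as are
concave multipliers in Morawetz estimates, and the pointwise bounds
\eqref{E:pointwise} are those of Ni \cite{Ni} and Strauss \cite{St}. Estimating
the potential energy of a radial function on annuli in terms of a local
critical norm is an idea used by Merle-Rapha\"el \cite{MR08}. Blow-up is
deduced from a first-order differential inequality for a localized virial by
Boulenger-Himmelsbach-Lenzmann \cite{BHL}, and by Nguyen-Dinh \cite{ND26}, who
use a Gaussian multiplier in place of a cutoff. The form \eqref{E:trap} of the
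trapping argument, the concluding arctangent, and a lifespan bound
$C_\delta M^2$ all appear in \cite{Y26}. Our contribution is
Propositions \ref{P:virial} and \ref{P:conc} and their proofs.

We prove Theorem \ref{T:dichotomy} in \S\ref{S:dichotomy} and Theorem
\ref{T:conc} in \S\ref{S:conc}. Neither depends on \S\ref{S:general}, where we
check that the same multiplier also yields the version of the dichotomy given
in \cite{HR07} for other powers and dimensions.

\section{Dichotomy below the ground state}
\label{S:dichotomy}

For a radial $u\in H^1(\cR^3)$, set $v(r)=\sqrt{4\pi}\,r\,u(r)$, where $r=|x|$.
When $u$ is smooth and compactly supported, we have $v(0)=0$ and
$|v_r|^2=4\pi\big(r^2|u_r|^2+(r|u|^2)_r\big)$. By density, therefore,
$v\in H^1_0(0,\infty)$ in general, and
$$
M=\int_0^\infty|v|^2\,dr,\qquad G=\int_0^\infty|v_r|^2\,dr,\qquad
L=\int_0^\infty|u|^2|v|^2\,dr.
$$
The Cauchy-Schwarz inequality, applied to $|v(r)|\le\int_0^r|v_r|$ and to
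$2|v(r)|^2\le\int_0^\infty|(|v|^2)_r|$, gives
\begin{equation}
\label{E:pointwise}
|u(r)|^2\le\frac{G}{4\pi r},\qquad |u(r)|^2\le\frac{\sqrt{MG}}{4\pi r^2}.
\end{equation}
Only the first of these bounds is needed in this section.

\begin{proposition}
\label{P:virial}
Let $u$ be a radial $H^1$ solution of \eqref{E:NLS}, let $R>0$, and put
$$
\psi(r)=R(1-e^{-r/R}),\qquad P(t)=\I\int_0^\infty\psi\,\bar v\,v_r\,dr.
$$
Then $P\in C^1(I)$, $|P|\le R\sqrt{MG}$, and
\begin{equation}
\label{E:key}
P'\le 6E-G+\frac{3M}{8\pi R}\,G.
\end{equation}
\end{proposition}

\begin{proof}
The bound on $P$ holds because $0\le\psi\le R$. We claim that
\begin{equation}
\label{E:identity}
P'=2\int\psi'|v_r|^2-\frac12\int\psi'''|v|^2
-\int\Big(\frac{\psi'}2+\frac\psi r\Big)|u|^2|v|^2,
\end{equation}
with all integrals taken over $(0,\infty)$. First let $u_0\in H^2$. Since
$v_{rr}=\sqrt{4\pi}\,r\Delta u$, we have $v(t)\in H^2(0,\infty)$ and
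$v_t=i(v_{rr}+|u|^2v)$. Hence
$$
P'=\I\int\bar v_t\,(2\psi v_r+\psi'v)
=-\R\int(\bar v_{rr}+|u|^2\bar v)(2\psi v_r+\psi'v).
$$
Integrate by parts, noting that $\psi(0)=v(0)=0$ removes the boundary terms:
\begin{align*}
-\R\int\bar v_{rr}\,(2\psi v_r+\psi'v)
&=2\int\psi'|v_r|^2-\frac12\int\psi'''|v|^2,\\
-\R\int|u|^2\bar v\,(2\psi v_r+\psi'v)
&=\frac1{4\pi}\int\Big[\Big(\frac{\psi}{2r^2}\Big)'-\frac{\psi'}{r^2}\Big]|v|^4.
\end{align*}
The sum is \eqref{E:identity}. The weights in \eqref{E:identity} are bounded,
so its right side, like $P$, is continuous with respect to $u$ in $H^1$.
Approximating $u_0$ by radial $H^2$ data in the time-integrated identity proves
the claim for $u_0\in H^1$.

The multiplier satisfies
$$
\psi'\le1,\qquad\psi'''>0,\qquad\frac\psi r\ge\psi'=e^{-r/R}\ge1-\frac rR,
$$
where $\psi/r\ge\psi'$ follows from concavity. Thus
$$
P'\le2G-\frac32L+\frac3{2R}\int r|u|^2\,|v|^2\,dr.
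$$
Here $2G-\frac32L=6E-G$, and the last integral is at most $GM/4\pi$ by
\eqref{E:pointwise}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:dichotomy}]
Rescale so that $M=M[Q]$. The hypothesis becomes $E<E[Q]$. If $G=G[Q]$ at some
time, then $L\le L[Q]$ by Weinstein's theorem, and so $E\ge E[Q]$, which is
false. By continuity, $G-G[Q]$ keeps its initial sign on $I$. This proves
part 1, since $G$ is then bounded, and the first assertion of part 2.

Suppose now that $G>G[Q]$, and let $\delta=1-\max(E,0)/E[Q]\in(0,1]$. Then
$6E\le(1-\delta)G[Q]\le(1-\delta)G$, that is,
\begin{equation}
\label{E:trap}
6E-G\le-\delta G\qquad\text{on }I.
\end{equation}
If $xu_0\in L^2$, then by \eqref{E:virial} the variance is a nonnegative
function with second derivative at most $-4\delta G[Q]$. Hence $I$ is bounded.

If $u_0$ is radial, take $R=M/\delta$ in \eqref{E:key} to get
$P'\le-\frac12\delta G$. The function $y=P/(R\sqrt{MG[Q]})$ satisfies
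$y^2\le G/G[Q]$, and therefore $1+y^2\le2G/G[Q]$. It follows that
\begin{equation}
\label{E:arctan}
(\arctan y)'=\frac{y'}{1+y^2}\le-\frac{\delta\,G[Q]}{4R\sqrt{MG[Q]}}
\qquad\text{on }I.
\end{equation}
Since the arctangent is bounded, so is $I$.
\end{proof}

\begin{remark}
Integrating \eqref{E:arctan} and undoing the scaling gives an explicit bound on
the lifespan in the radial case:
$$
|I|\le\frac{4\pi\,M[u_0]^2}{\delta^2\,\|Q\|_{L^2}\|\nabla Q\|_{L^2}},\qquad
\delta=1-\frac{\max(M[u_0]E[u_0],0)}{M[Q]E[Q]}.
$$
\end{remark}

\section{Concentration of the critical norm}
\label{S:conc}

Theorem \ref{T:conc} follows from a statement about a single function.

\begin{proposition}
\label{P:conc}
Let $f\in H^1(\cR^3)$ be radial and nonzero, with $G\ge8E$. Put
$R=M^{3/4}G^{-1/4}$. For every $K>0$,
$$
\int_{|x|\le R}|f|^3\le K\qquad\Longrightarrow\qquad
\int_{|x|\le K^2/G}|f|^3\ge S^{-3}.
$$
\end{proposition}

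\begin{proof}
Let $\rho=K^2/G$. By the second bound in \eqref{E:pointwise},
$$
\int_{|x|>R}|f|^4\le\frac{\sqrt{MG}}{4\pi R^2}\,M=\frac G{4\pi}.
$$
By the first bound in \eqref{E:pointwise}, on a region which may be empty,
$$
\int_{\rho<|x|\le R}|f|^4\le\Big(\frac G{4\pi\rho}\Big)^{1/2}K
=\frac G{\sqrt{4\pi}}.
$$
These two contributions add up to less than $\frac12G$, whereas
$L=2G-4E\ge\frac32G$. The H\"older and Sobolev inequalities now give
$$
G\le\int_{|x|\le\rho}|f|^4\le\|f\|_{L^3(|x|\le\rho)}^2\|f\|_{L^6}^2
\le S^2\,G\,\|f\|_{L^3(|x|\le\rho)}^2.
$$
Dividing by $S^2G$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:conc}]
As $t\to T$ we have $G\to\infty$ while $E$ is constant, so $G\ge8E$ for $t$
near $T$. If no sequence satisfies \eqref{E:wide}, then the integral of
$|u(t)|^3$ over $|x|\le M^{3/4}G^{-1/4}$ is bounded for $t$ near $T$. Let $c_1$
be any positive upper bound for it. Proposition \ref{P:conc}, with $f=u(t)$ and
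$K=c_1$, gives \eqref{E:tight}.
\end{proof}

\section{Other powers and dimensions}
\label{S:general}

For completeness we treat the equation
\begin{equation}
\label{E:NLSp}
i\partial_tu+\Delta u+|u|^{p-1}u=0\quad\text{on }\cR^N,\qquad
0<s_c=\frac N2-\frac2{p-1}<1.
\end{equation}
From now on $L[f]=\int|f|^{p+1}$, $E=\frac12G-\frac1{p+1}L$, and $Q$ is the
ground state of $\Delta Q-Q+Q^p=0$. Put $\theta=(1-s_c)/s_c$ and
$\sigma=N(p-1)/4>1$. The local theory recalled in \S\ref{S:intro} holds for
\eqref{E:NLSp}, with $8W$ on the right side of \eqref{E:virial}, where
$$
W=G-\frac{2\sigma}{p+1}L=2\sigma E-(\sigma-1)G.
$$
The ground state maximizes $L/(M^{(p+1)/2-\sigma}G^\sigma)$ (see \cite{W83},
and \cite{Nagy} for $N=1$), and $W[Q]=0$. The next theorem contains
\cite[Theorem 2.1 and Corollary 2.5]{HR07}.

\begin{theorem}
\label{T:general}
Let $u$ be a nonzero $H^1$ solution of \eqref{E:NLSp} with
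$M^\theta E\le(1-\delta)M[Q]^\theta E[Q]$ for some $\delta\in(0,1]$, and let
$$
g(t)=\frac{M^\theta\,G[u(t)]}{M[Q]^\theta\,G[Q]}.
$$
Then $g-1$ has constant sign on $I$, and $|g-1|\ge c(\delta,N,p)>0$.

{\rm 1.} If $g(0)<1$, then $I=\cR$.

{\rm 2.} If $g(0)>1$, which is automatic when $E<0$, then $I$ is bounded
provided that either $xu_0\in L^2$, or $u_0$ is radial, $N\ge2$ and $p\le5$.
\end{theorem}

\begin{proof}
The scaling $u\mapsto\lambda^{2/(p-1)}u(\lambda x,\lambda^2t)$ preserves
$M^\theta E$ and $M^\theta G$, so we may assume $M=M[Q]$. Then
$L\le L[Q]g^\sigma$, and $W[Q]=0$ gives
$$
(1-\delta)E[Q]\ge E\ge\frac{\sigma g-g^\sigma}{\sigma-1}\,E[Q].
$$
The fraction is continuous in $g$, equals $1$ at $g=1$, and is nonnegative for
$g\le1$. This proves the assertions about $g$, and hence part 1. If $g>1$, then
$2\sigma E\le(1-\delta)(\sigma-1)G[Q]$ yields $W\le-\delta(\sigma-1)G$. The
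finite variance case follows from the virial identity as before.

In the radial case take $\psi$ as in Proposition \ref{P:virial}, and put
\begin{gather*}
P=\I\int_{\cR^N}\psi\,\bar u\,u_r\,dx,\\
D=\psi'+(N-1)\frac\psi r=e^{-r/R}+(N-1)\int_0^1e^{-\tau r/R}\,d\tau.
\end{gather*}
The last expression shows that $|D'|\le N/R$ and $0\le N-D\le N\min(1,r/R)$.
Since $D$ is the divergence of $\psi\,x/r$, integration by parts over $\cR^N$
gives, for $H^2$ solutions,
\begin{align*}
P'&=-\R\int(\Delta\bar u+|u|^{p-1}\bar u)(2\psi u_r+Du)\\
&=2\int\psi'|u_r|^2+\R\int D'\,\bar u\,u_r-\frac{p-1}{p+1}\int D\,|u|^{p+1}.
\end{align*}
The resulting identity extends to $H^1$ solutions just as \eqref{E:identity}
did. Split the last integral at $r=\sqrt R$, and on the outer part use
$$
r^{N-1}|u(r)|^2\le2\int_r^\infty|u||u_r|\,s^{N-1}\,ds\le C\sqrt{MG}.
$$
We obtain
$$
P'\le2W+\frac NR\sqrt{MG}+\frac N{\sqrt R}\,L
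+\frac{C\,M(MG)^{(p-1)/4}}{R^{(N-1)(p-1)/4}}.
$$
Now $G>G[Q]$, $p\le5$ and $L\le(p+1)(\frac12G+|E|)$. Hence the three error
terms total $o(1)\,G$ as $R\to\infty$, uniformly on $I$. For $R$ large, then,
$P'\le-\delta(\sigma-1)G$. As $|P|\le R\sqrt{MG}$, the argument leading to
\eqref{E:arctan} shows that $I$ is bounded.
\end{proof}

\end{document}
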